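# Faithful Artin induction by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemke Oliver and Smith proved that every faithful irreducible character of a finite group is a rational combination of monomial characters that are induced from nilpotent subgroups and have only faithful constituents. We prove this in about a page. The main step is an orbit count showing that a certain nonempty subset of a coset $gN$ has size divisible by $|N|$, and so is the whole coset. In an independent final section we show that the coefficients may be taken to be integers, as Lemke Oliver and Smith expected.

## 1. Introduction

All groups are finite and all characters are complex. Our subject is the main theorem of [LOS].

**Theorem A** (Lemke Oliver–Smith [LOS, Theorem 1.3]). *Every faithful irreducible character of $G$ is a $\mathbb Q$-linear combination of characters $\operatorname{Ind}_H^G\psi$, where $H\le G$ is nilpotent, $\psi$ is a linear character of $H$, and $\operatorname{Ind}_H^G\psi$ is a sum of faithful irreducible characters.*

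This theorem is the group-theoretic input, through [LOS, Lemma 6.1], to their Chebotarev density theorem for almost all $G$-extensions. We do not revisit that analytic deduction.

### Previous work

Without the condition on constituents, the statement follows from Artin's induction theorem, and Brauer's theorem gives integer coefficients. Lemke Oliver, Thorner and Zaman [LOTZ] conjectured a version relative to one normal subgroup $N$, called Hypothesis $T(G,N)$. They proved enough cases to treat symmetric groups and transitive groups of prime degree.

To my knowledge, the only previous proof of Theorem A is in [LOS, §§2–3]. It has two stages.

1. One normal subgroup is handled by a minimal counterexample argument. This uses reductions from [LOTZ] to cyclic quotient and trivial centre, a case analysis involving the Fitting subgroup, and chains of normalizers of $p$-subgroups.
2. The minimal normal subgroups are then combined. This uses the structure of the socle, a tensor decomposition of spaces of class functions, Mackey's formula, and a separate induction for the abelian part of the socle.

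### What is new

We prove a slightly more general statement. Let $N_1,\dots,N_k$ be normal subgroups of $G$ with
$$[N_i,N_j]=1\qquad\text{for } i\ne j.$$
Call a character of $G$ *admissible* if none of its irreducible constituents has any $N_i$ in its kernel.

**Theorem B.** *Every admissible irreducible character of $G$ is a $\mathbb Q$-linear combination of admissible characters $\operatorname{Ind}_H^G\psi$ with $H$ nilpotent and $\psi$ linear.*

Theorem A is the case where the $N_i$ are the distinct minimal normal subgroups of $G$. Indeed, then $[N_i,N_j]\le N_i\cap N_j=1$, and an irreducible character is admissible exactly when it is faithful. The case $k=1$ is Hypothesis $T(G,N)$, in the strong form of [LOS, Theorem 2.3].

Section 2 contains the whole proof. It replaces the first stage above by one orbit count, and the second by applying the resulting lemma $k$ times. There is no induction on $|G|$ and no case analysis. The product of the $N_i$ need not be direct, so abelian minimal normal subgroups need no special treatment.

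Besides orthogonality and Frobenius reciprocity, the proof uses two textbook facts:

- Sylow subgroups exist.
- Nilpotent groups are *monomial*: each irreducible character is induced from a linear character of a subgroup [Se, §8.5].

Section 3, which is not needed for Theorems A and B, answers the question raised in [LOS, Remark 1.6].

**Theorem C.** *Theorems A and B hold with $\mathbb Z$ in place of $\mathbb Q$.*

### Sources of ideas

Passing to an orthogonal complement, and then showing that a function is constant on cosets, is the strategy of [LOTZ] and [LOS]. The orbit count adapts a method for proving the divisibility theorems of Frobenius and Solomon; see Brauer [Br], Klyachko–Mkrtchyan [KM], and [BKV]. Our subgroup $U_x$ is an instance of the "core" used in the last two papers. The new observation is that this divisibility forces the required constancy on cosets.

## 2. Proof of Theorems A and B

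For $x\in G$ and a prime $p$, write $x=x_px_{p'}$ for the unique factorization into commuting elements of $p$-power order and of order prime to $p$. Both factors are powers of $x$.

Say that a subgroup $U$ is **adapted to $x$** if, for some prime $p$, it is a $p$-group that is normalized by $x$ and centralized by $x_{p'}$. The last condition says that the automorphism of $U$ induced by $x$ has $p$-power order.

**Lemma 1.** *Let $N\trianglelefteq G$, and let $\phi$ be a function on a coset $gN$ that is invariant under conjugation by $N$. Suppose that $\phi$ is constant on $xU$ whenever $x\in gN$ and $U\le N$ is adapted to $x$. Then $\phi$ is constant.*

*Proof.* Let $X\subseteq gN$ be a nonempty level set of $\phi$, and let $P$ be a Sylow $p$-subgroup of $N$. We show that $|P|$ divides $|X|$. As $p$ is arbitrary, $|N|$ then divides $|X|$, so $X=gN$.

For $x\in X$, let $U_x$ be the largest subgroup of $P$ that is normalized by $x$ and centralized by $x_{p'}$, namely the group generated by all such subgroups. By hypothesis, $xU_x\subseteq X$.

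*The sets $xU_x$ partition $X$.* Let $y=xu$ with $u\in U_x$. Then $y=x_{p'}\cdot x_pu$, and $x_pu$ lies in the $p$-group $\langle x_p\rangle U_x$, which $x_{p'}$ centralizes. Hence
$$y_{p'}=x_{p'}\qquad\text{for all } y\in xU_x. \tag{1}$$
Since $y$ also normalizes $U_x$, we get $U_x\le U_y$. Then $x\in yU_y$, so by symmetry $U_y=U_x$ and $yU_y=xU_x$.

*Each $P$-orbit of parts covers exactly $|P|$ elements.* Conjugation by $t\in P$ preserves $X$ and carries $U_x$ to $U_{t^{-1}xt}$, so it permutes the parts. Let $T\le P$ be the stabilizer of $xU_x$. It contains $U_x$, because $x$ normalizes $U_x$. If $t\in T$, then $t^{-1}xt\in xU_x$. So $t$ centralizes $x_{p'}$ by (1), and
$$x^{-1}t^{-1}x\in U_xt^{-1}\subseteq T.$$
Thus $T$ is centralized by $x_{p'}$ and normalized by $x$, which forces $T=U_x$. The orbit of $xU_x$ therefore consists of $|P:U_x|$ disjoint sets of size $|U_x|$. ∎

**Proof of Theorem B.** Let $V$ be the $\mathbb Q$-span of the admissible irreducible characters. The usual inner product is rational-valued and positive definite on $V$. So it suffices to take $f\in V$ orthogonal to every admissible $\operatorname{Ind}_H^G\psi$ with $H$ nilpotent and $\psi$ linear, and to show that $f=0$.

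Extend $f$ linearly to the group algebra $\mathbb C[G]$. For $j=1,\dots,k+1$ we prove the following statement.

> $(E_j)$ If $x\in G$, and if for $j\le i\le k$ the element $u_i$ lies in a subgroup $U_i\le N_i$ adapted to $x$, then
> $$f\big(x(1-u_j)\cdots(1-u_k)\big)=0.$$

In $(E_{k+1})$ the product is empty, so that statement says that $f=0$.

*Proof of $(E_1)$.* First, $H=\langle x,U_1,\dots,U_k\rangle$ is nilpotent. To see this, let $p_i$ be the prime attached to $U_i$, and put
$$H_p=\langle x_p\rangle\prod_{i:\,p_i=p}U_i .$$
The $U_i$ centralize one another and are normalized by $x$, and $x_p$ centralizes $U_i$ when $p\ne p_i$. So each $H_p$ is a $p$-group, and the $H_p$ for different primes centralize one another. Hence $H$ is their direct product.

Let $\theta$ be an irreducible character of $H$ with nonzero coefficient in $f|_H$. Then $\langle f,\operatorname{Ind}_H^G\theta\rangle\neq0$. Since $H$ is monomial, $\operatorname{Ind}_H^G\theta$ is induced from a linear character of a nilpotent subgroup. By the choice of $f$ it is not admissible, so it has an irreducible constituent $\chi$ with some $N_i\le\ker\chi$. By reciprocity $\theta$ occurs in $\chi|_H$. Hence $1-u_i$ acts as zero in the representation affording $\theta$, and $\theta$ vanishes on $x(1-u_1)\cdots(1-u_k)$. This holds for every such $\theta$, which proves $(E_1)$.

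*Proof that $(E_j)$ implies $(E_{j+1})$.* Take $x$ and $u_i\in U_i$ (for $i>j$) as in $(E_{j+1})$. Put
$$d=(1-u_{j+1})\cdots(1-u_k),\qquad \phi(y)=f(yd)\quad\text{for } y\in xN_j.$$
Since $N_j$ commutes with $d$, the function $\phi$ is invariant under conjugation by $N_j$. For $i>j$, each $y\in xN_j$ acts on $U_i$ as $x$ does, so $U_i$ is adapted to $y$. Thus $(E_j)$ gives $\phi(y)=\phi(yu)$ whenever $u$ lies in a subgroup of $N_j$ adapted to $y$. By Lemma 1, $\phi$ is constant.

An admissible irreducible representation has no nonzero $N_j$-fixed vectors, since these form a proper subrepresentation. So $s=\sum_{n\in N_j}n$ acts as zero on it. As $f\in V$, we obtain
$$|N_j|\,\phi(x)=\sum_{n\in N_j}\phi(xn)=f(xsd)=0.$$
This is $(E_{j+1})$. Theorem B follows, and with it Theorem A. ∎

## 3. Integer coefficients

This section proves Theorem C without using Section 2. It uses Mackey's restriction formula [Se, §7.3] and Brauer's induction theorem [Se, Chapter 10]. We need the latter in this form: every character is a $\mathbb Z$-combination of characters induced from linear characters of nilpotent subgroups.

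For $N\trianglelefteq G$ and a virtual character $\alpha$ of $G$, let $\alpha^N$ be the part of $\alpha$ made up of the irreducible characters trivial on $N$. For a linear character $\psi$ of $H\le G$, Frobenius reciprocity gives
$$(\operatorname{Ind}_H^G\psi)^N=\begin{cases}0&\text{if }\psi|_{H\cap N}\ne1,\\ \operatorname{Ind}_{HN}^G\tilde\psi&\text{if }\psi|_{H\cap N}=1,\end{cases}\tag{2}$$
where $\tilde\psi$ is the extension of $\psi$ to $HN$ that is trivial on $N$.

Let $R(G;N)$ be the group of virtual characters $\alpha$ with $\alpha^N=0$. Let $I(G;N_1,\dots,N_k)$ be the $\mathbb Z$-span of the characters $\operatorname{Ind}_H^G\psi$ with $H$ nilpotent and $\psi$ linear and nontrivial on every $H\cap N_i$. By (2), these generators are exactly the induced characters allowed in Theorem B.

### 3.1. One normal subgroup

A *proper supplement* to $N$ is a subgroup $H\ne G$ with $HN=G$. Let $\sim$ be the equivalence relation on proper supplements generated by inclusion and conjugacy. The next proof adapts the normalizer chains and the use of the Fitting subgroup in [LOS, §2]. We write $\mathbf N$ for normalizers.

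**Lemma 2.** *Suppose that $G/N$ is nilpotent and $G$ is not. Then proper supplements to $N$ exist, and they are all equivalent.*

*Proof.* If $K/M$ is nilpotent and $P$ is a Sylow subgroup of $K$, then $PM\trianglelefteq K$, and the Frattini argument gives
$$K=\mathbf N_K(P)\,M. \tag{3}$$
In particular, the normalizer of a non-normal Sylow subgroup of $G$ is a proper supplement.

Let $F$ be the Fitting subgroup of $G$. We claim:

> $(*)$ If a proper supplement $H$ has a Sylow $p$-subgroup $P\not\le F$, then $H\sim\mathbf N_G(S)$ for a Sylow $p$-subgroup $S$ of $G$.

Indeed, $\mathbf N_H(P)$ is a proper supplement, by (3) with $K=H$ and $M=H\cap N$. So is $\mathbf N_G(P)$, since $P$ is not normal in $G$. Hence $H\sim\mathbf N_H(P)\sim\mathbf N_G(P)$. If $P$ is not Sylow in $G$, then $\mathbf N_G(P)$ has a Sylow $p$-subgroup strictly containing $P$, and we repeat the argument. This proves $(*)$.

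If $FN\ne G$, choose a prime $p$ dividing $|G:FN|$. Every proper supplement maps onto $G/FN$, so $(*)$ applies to all of them with this $p$. The lemma then follows from the conjugacy of Sylow subgroups.

If $FN=G$, then $F$ is a proper supplement, and we show that $H\sim F$ for every proper supplement $H$. This is clear if $H\le F$. Otherwise $(*)$ gives $H\sim\mathbf N_G(S)$ for some Sylow subgroup $S$ of $G$. Put $K=FS$ and $M=F\cap N$. The group $K/M$ embeds in $K/F\times G/N$, so it is nilpotent. Intersecting (3), for $P=S$, with $F$ gives $F=\mathbf N_F(S)M$. Thus $\mathbf N_F(S)$ is a proper supplement contained in both $F$ and $\mathbf N_G(S)$. ∎

**Proposition 3.** *For every $N\trianglelefteq G$ we have $R(G;N)=I(G;N)$.*

*Proof.* The inclusion $\supseteq$ follows from (2). If $G$ is nilpotent, then it is monomial, and (2) also gives $\subseteq$. Suppose then that $G$ is not nilpotent. By induction on $|G|$, the group $I(G;N)$ contains
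$$J=\sum_{K<G}\operatorname{Ind}_K^G R(K;K\cap N),$$
where the sum is over proper subgroups. It suffices to show that $R(G;N)\subseteq J$.

Note that $J$ is stable under multiplication by linear characters of $G/N$. Also, if $N\le K<G$ and $\lambda$ is a linear character of $K/N$, then
$$\gamma\cdot\operatorname{Ind}_K^G\lambda=\operatorname{Ind}_K^G(\gamma|_K\cdot\lambda)\in J\qquad\text{for all }\gamma\in R(G;N). \tag{4}$$
If $G/N$ is not nilpotent, Brauer's theorem for $G/N$ writes $1$ as an integer combination of such characters $\operatorname{Ind}_K^G\lambda$, and (4) finishes the proof.

Now let $G/N$ be nilpotent. Fix a proper supplement $L$ and put $\pi=\operatorname{Ind}_L^G1$. By (2), $\pi-1\in R(G;N)$. If $H\le K$ are proper supplements, then $H(K\cap N)=K$, so likewise $\operatorname{Ind}_H^K1-1\in R(K;K\cap N)$. By Lemma 2, therefore,
$$\operatorname{Ind}_H^G1\equiv\pi\pmod J\qquad\text{for every proper supplement }H.$$

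We claim that $\alpha\equiv\pi\alpha^N\pmod J$ for every virtual character $\alpha$. This gives $R(G;N)\subseteq J$. By Brauer's theorem we may assume that $\alpha=\operatorname{Ind}_H^G\psi$ with $H<G$ and $\psi$ linear.

- If $\psi|_{H\cap N}\ne1$, then $\alpha\in J$ and $\alpha^N=0$.
- If $\psi|_{H\cap N}=1$ and $HN=G$, then $\alpha=\tilde\psi\operatorname{Ind}_H^G1\equiv\tilde\psi\pi=\pi\alpha^N$.
- If $\psi|_{H\cap N}=1$ and $HN\ne G$, then (2) gives $\alpha-\alpha^N=\operatorname{Ind}_{HN}^G(\operatorname{Ind}_H^{HN}\psi-\tilde\psi)\in J$, and (4) gives $(\pi-1)\alpha^N\in J$.

The claim holds in each case. ∎

### 3.2. Proof of Theorem C

Let $\chi$ be an admissible irreducible character. We must show that $\chi\in I(G;N_1,\dots,N_k)$.

Let $M_i$ be a copy of $N_i$, with $G$ acting by conjugation. Put
$$\Gamma_i=M_i\rtimes G,\qquad D=G\times\Gamma_1\times\dots\times\Gamma_k,\qquad \Gamma=(M_1\times\dots\times M_k)\rtimes G.$$
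We identify $\Gamma$ with the subgroup of $D$ consisting of the tuples whose $k+1$ components in $G$ agree.

Let $\pi_i=\operatorname{Ind}_G^{\Gamma_i}1$. By (2) and Proposition 3, $\pi_i-1\in I(\Gamma_i;M_i)$. Expanding $\chi$ by Brauer's theorem, we see that the outer product
$$\chi\boxtimes(\pi_1-1)\boxtimes\dots\boxtimes(\pi_k-1)$$
lies in $I(D;M_1,\dots,M_k)$. Let $\beta$ be its restriction to $\Gamma$. By Mackey's formula, $\operatorname{Ind}_H^D\psi$ restricts to a sum of characters induced from the conjugates $\psi^t$ on the subgroups $\Gamma\cap H^t$, for certain $t\in D$. Since $\Gamma\cap H^t\cap M_i=(H\cap M_i)^t$, it follows that
$$\beta\in I(\Gamma;M_1,\dots,M_k).$$

Because the $N_i$ centralize one another, the map
$$\mu:\Gamma\to G,\qquad (n_1,\dots,n_k)g\mapsto n_1\cdots n_kg,$$
is a surjective homomorphism. For a virtual character $\alpha$ of $\Gamma$, let $\mu_*\alpha$ be $\alpha^{\ker\mu}$, viewed as a virtual character of $G$. By (2), $\mu_*\operatorname{Ind}_H^\Gamma\psi$ is either $0$ or $\operatorname{Ind}_{\mu(H)}^G\psi'$, where $\psi=\psi'\circ\mu|_H$. Since $\mu(H\cap M_i)\le\mu(H)\cap N_i$, we get
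$$\mu_*\beta\in I(G;N_1,\dots,N_k).$$

It remains to check that $\mu_*\beta=\chi$. For $A\subseteq\{1,\dots,k\}$, put $\Gamma_A=\big(\prod_{i\in A}M_i\big)\rtimes G$, and let $\chi_A$ be the character $mg\mapsto\chi(g)$ of $\Gamma_A$. The group $\Gamma$ acts transitively on $\prod_{i\notin A}\Gamma_i/G$, with stabilizer $\Gamma_A$ and permutation character $\prod_{i\notin A}\pi_i$. Expanding the product defining $\beta$ therefore gives
$$\beta=\sum_A(-1)^{|A|}\operatorname{Ind}_{\Gamma_A}^\Gamma\chi_A.$$
So for each irreducible character $\xi$ of $G$,
$$\langle\mu_*\beta,\xi\rangle_G=\langle\beta,\xi\circ\mu\rangle_\Gamma=\sum_A(-1)^{|A|}\langle\chi_A,\xi\circ\mu\rangle_{\Gamma_A}.$$
Both $\chi_A$ and $\xi\circ\mu$ are irreducible on $\Gamma_A$, since they restrict to $\chi$ and $\xi$ on $G$. They are equal exactly when $\xi=\chi$ and $N_i\le\ker\chi$ for all $i\in A$. As $\chi$ is admissible, the last condition means $A=\varnothing$. Hence $\mu_*\beta=\chi$. ∎

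## References

[BKV] E. K. Brusyanskaya, A. A. Klyachko and A. V. Vasil'ev, *What do Frobenius's, Solomon's, and Iwasaki's theorems on divisibility in groups have in common?*, arXiv:1806.08870.

[Br] R. Brauer, *On a theorem of Frobenius*, Amer. Math. Monthly **76** (1969), 12–15.

[KM] A. A. Klyachko and A. A. Mkrtchyan, *Strange divisibility in groups and rings*, Arch. Math. **108** (2017), 441–451.

[LOS] R. J. Lemke Oliver and A. Smith, *Faithful Artin induction and the Chebotarev density theorem*, arXiv:2405.08383 (2024).

[LOTZ] R. J. Lemke Oliver, J. Thorner and A. Zaman, *An approximate form of Artin's holomorphy conjecture and non-vanishing of $L$-functions*, Invent. Math. **235** (2024); arXiv:2012.14422.

[Se] J.-P. Serre, *Linear Representations of Finite Groups*, Graduate Texts in Mathematics 42, Springer, 1977.
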